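\documentclass[final,1p,times]{elsarticle}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innerassumption}{Assumption}
\newenvironment{assumption}[1]
{\renewcommand\theinnerassumption{#1}\innerassumption}
{\endinnerassumption}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{frontmatter}

\title{A short proof of uniform in time propagation of chaos for a Moran model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cloez and Corujo proved that the empirical distribution of a Moran model with additive selection stays within order $1/\sqrt{N}$ of its mean-field limit, in every $\mathbb{L}^p$ and uniformly in time.
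We give a short, self-contained proof of this theorem.
It rests on an identity for a product over the individuals, in which the possibly unbounded mutation rates cancel exactly.
No carr\'e-du-champ operator, Burkholder--Davis--Gundy inequality, spectral theory or bootstrap is needed.
The proof also gives Gaussian concentration uniformly in time, and the same identity yields the asymptotic normality of the error.
\end{abstract}

\end{frontmatter}

\section{Introduction and main results}

We consider a population of $N$ individuals whose types lie in a countable set $E$.
A configuration is an element of
\[
\mathcal{E}_N := \Big\{ \eta : E \to \{0,1,2,\dots\} \;\Big|\; \sum_{x \in E} \eta(x) = N \Big\},
\]
and its empirical distribution $m(\eta) := N^{-1} \sum_x \eta(x) \delta_x$ belongs to the set $\mathcal{M}_1(E)$ of probability measures on $E$.
Two mechanisms act on the population.
Mutation is driven by the rate matrix $Q$ of a non-explosive irreducible Markov chain on $E$, whose entries need not be bounded.
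Selection is driven by rates $V_\mu(x,y) \ge 0$ with
\[
\|V\| := \sup_{\mu \in \mathcal{M}_1(E)} \, \sup_{x,y \in E} V_\mu(x,y) < \infty.
\]
The \emph{Moran model} is the Markov chain $(\eta_t)_{t \ge 0}$ on $\mathcal{E}_N$ in which an individual of type $x$ is replaced by one of type $y \ne x$ at total rate
\begin{equation}\label{eq:rates}
\eta(x) \Big( Q_{x,y} + \frac{\eta(y)}{N} V_{m(\eta)}(x,y) \Big).
\end{equation}
Selection events occur at rate at most $N\|V\|$, so this chain does not explode.
We denote its generator by $\mathcal{Q}$ and write $m_t := m(\eta_t)$.
When $V_\mu(x,y)$ depends on $x$ only, it is the Fleming--Viot particle system used to approximate quasi-stationary distributions.

The main theorem of Cloez and Corujo \cite[Thm.\ 1.5]{CC} bounds the distance between $m_t$ and its mean-field limit, uniformly in $t$.
Our aim is to prove it by an elementary argument.

\subsection*{Structure of the paper}
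Section \ref{sec:main} contains the statements and a comparison with earlier proofs.
It is followed by an example and some remarks.
The whole proof of the uniform bound is in Section \ref{sec:proofs}.
Asymptotic normality, which plays no role in that proof, is treated in Appendix \ref{app:clt}.

\subsection{Main results}\label{sec:main}

Let $\mathcal{B}_b(E)$ be the space of bounded real functions on $E$, with the supremum norm $\|\cdot\|$ and unit ball $\mathcal{B}_1(E)$.
We set $\|\mu - \nu\|_{\mathrm{TV}} := \sup_{A \subset E} |\mu(A) - \nu(A)|$, and $\|Y\|_p := \E[|Y|^p]^{1/p}$ for a random variable $Y$.
The assumptions and their labels are those of \cite{CC}.

\begin{assumption}{$(\mathrm{C}1)$}[Additive selection]\label{C1}
We have $\|V\| < \infty$ and
\[
V_\mu(x,y) = V^{\mathrm{d}}_\mu(x) + V^{\mathrm{b}}_\mu(y) + V^{\mathrm{s}}_\mu(x,y).
\]
The three terms are bounded, nonnegative and continuous in $\mu$, from the total variation distance to the supremum norm.
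The term $V^{\mathrm{s}}_\mu$ is symmetric, and $\Lambda := V^{\mathrm{b}}_\mu - V^{\mathrm{d}}_\mu \in \mathcal{B}_b(E)$ does not depend on $\mu$.
\end{assumption}

This assumption implies
\begin{equation}\label{eq:antisym}
V_\mu(x,y) - V_\mu(y,x) = \Lambda(y) - \Lambda(x).
\end{equation}
Let $(X_t)_{t \ge 0}$ be the chain generated by $Q$.
The Feynman--Kac semigroup and its normalised version are
\[
P_t \phi(x) := \E_x \Big[ \phi(X_t) \exp \Big\{ \int_0^t \Lambda(X_s) \, \dd s \Big\} \Big],
\qquad
\Phi_t(\nu)(\phi) := \frac{\nu(P_t \phi)}{\nu(P_t \one)}.
\]
Given $\mu_0 \in \mathcal{M}_1(E)$, the mean-field limit is $\mu_t := \Phi_t(\mu_0)$.
It satisfies $\mu_{s+t} = \Phi_t(\mu_s)$.

\begin{assumption}{$(\mathrm{C}2)$}[Uniform exponential ergodicity]\label{C2}
There are $\mu_\infty \in \mathcal{M}_1(E)$ and $C, \gamma > 0$ such that
$\|\Phi_t(\nu) - \mu_\infty\|_{\mathrm{TV}} \le C \e^{-\gamma t}$ for all $\nu \in \mathcal{M}_1(E)$ and $t \ge 0$.
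\end{assumption}

The quantity to be controlled is
\[
I_p(t) := \sup_{\phi \in \mathcal{B}_1(E)} \| m_t(\phi) - \mu_t(\phi) \|_p .
\]

\begin{assumption}{$(\mathrm{I})$}[Initial condition]\label{I}
For each $p \ge 1$ there is a constant $c_p$ such that $I_p(0) \le c_p / \sqrt{N}$ for all $N$.
\end{assumption}

\begin{theorem}[Uniform in time propagation of chaos]\label{thm:main}
Under Assumptions \ref{C1} and \ref{C2}, there are constants $A$ and $K$, depending only on $\|V\|$, $\|\Lambda\|$, $C$ and $\gamma$, such that
\[
\sup_{t \ge 0} I_p(t) \le A \sqrt{\frac{p}{N}} + K \, I_p(0)
\]
for all $N \ge 1$, all $p \ge 1$, every $\mu_0$ and every law of $\eta_0$.
In particular, if Assumption \ref{I} also holds, then
\[
\sup_{\phi \in \mathcal{B}_1(E)} \, \sup_{t \ge 0} \E \big[ | m(\eta_t)(\phi) - \mu_t(\phi) |^p \big]^{1/p} \le \frac{A \sqrt{p} + K c_p}{\sqrt{N}}.
\]
\end{theorem}

The last inequality is \cite[Thm.\ 1.5]{CC}, with an explicit dependence on $p$.
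That dependence has the following consequence.

\begin{corollary}[Gaussian concentration]\label{cor:conc}
Suppose that Assumptions \ref{C1} and \ref{C2} hold and that the initial types are independent with law $\mu_0$.
There is $c > 0$ such that, for all $N \ge 1$, $t \ge 0$, $\epsilon > 0$ and $\phi \in \mathcal{B}_1(E)$,
\[
\Prob \big( | m_t(\phi) - \mu_t(\phi) | \ge \epsilon \big) \le \e^{1 - c N \epsilon^2}.
\]
\end{corollary}

Both results are proved in Section \ref{sec:proof_main}.
We now compare the argument with the earlier ones.

The proof in \cite{CC} follows Rousset \cite{Rousset}, as does that of Angeli et al.\ \cite{AGJ}.
It starts from spectral estimates for $P_t$, deduced from the work of Champagnat and Villemonais.
The bracket of a linear martingale is then controlled through a second martingale, and its moments through Burkholder--Davis--Gundy inequalities and an induction over dyadic exponents.
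A time window of order $\ln N$ gives a suboptimal rate, which is finally improved by a bootstrap from $\mathbb{L}^{2p}$ to $\mathbb{L}^p$.

Two simplifications have appeared since.
Journel and Rousset \cite{JR} apply generator calculus to the nonlinear process $s \mapsto \Phi_{t-s}(m_s)(\phi)$; see also Arnaudon and Del Moral \cite{AD} for this interpolation.
They obtain all moments and a concentration inequality like Corollary \ref{cor:conc}, on general state spaces.
Their hypotheses include pointwise bounds on the carr\'e-du-champ of $P_t\phi$.
When $Q$ is unbounded, these can fail for a bounded $\phi$, already at $t = 0$.
Cox, Horton and Villemonais \cite{CHV2} avoid such bounds by cutting time into intervals of unit length.
Their result covers a wider class of branching systems, but only the case $p = 2$.
It takes its fixed-horizon estimate from the martingale analysis of \cite{CHV1}, and its stability input from the criteria of \cite{CV}.

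Our proof is closest to \cite{CHV2}, since it also combines a fixed-horizon estimate with the stability of $\Phi_t$.
This scheme and the manipulations in Lemma \ref{lem:contraction} are classical for discrete-time Feynman--Kac models \cite{DG,DM}.
The simplification lies in the fixed-horizon estimate.
In place of a sum $m_s(a)$, we follow the \emph{product} of the numbers $1 + a(x)$ over the individuals.
A mutation changes one factor, and the product is linear in that factor.
Mutation therefore creates no second-order term, and there is no bracket to estimate.
The remaining drift is quadratic in $a$ and involves only the bounded rates $V$.
A single use of Markov's inequality then gives a Gaussian tail, and hence all moments at once.

Products over particles are a standard tool for branching processes, see McKean \cite{McKean}, and McLeish \cite{McLeish} used products as substitutes for exponentials in central limit theorems.
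The weight $Z_s$ of Section \ref{sec:proofs} is the usual particle estimate of the normalising constant, as in Del Moral and Miclo \cite{DMM}.
We do not know of an earlier use of the product identity (Lemma \ref{lem:product}) for the present problem.

With an imaginary parameter, the same identity recovers the asymptotic normality in \cite[Thm.\ 1.8]{CC}.
For $w \in \mathcal{B}_b(E)$, put
\[
D_\mu(w) := \sum_{x,y \in E} \mu(x) \mu(y) V^{\mathrm{s}}_\mu(x,y) \big( w(x) - w(y) \big)^2 + 2 \mu \big( V^{\mathrm{b}}_\mu w^2 \big) + 2 \mu \big( V^{\mathrm{d}}_\mu \big) \mu(w^2).
\]

\begin{theorem}[Asymptotic normality]\label{thm:clt}
Suppose that Assumptions \ref{I}, \ref{C1} and \ref{C2} hold.
Suppose also that $\sqrt{N} m_0(\psi)$ converges in law to $\mathcal{N}(0, \mu_0(\psi^2))$ for every $\psi \in \mathcal{B}_b(E)$ with $\mu_0(\psi) = 0$.
Then, for $\phi \in \mathcal{B}_b(E)$ and $T \ge 0$, the variable $\sqrt{N} ( m_T(\phi) - \mu_T(\phi) )$ converges in law to $\mathcal{N}(0, \sigma_T^2)$, where
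\[
\sigma_T^2 = \operatorname{Var}_{\mu_T}(\phi) + \int_0^T D_{\mu_s}(w_s) \, \dd s,
\qquad
w_s := \frac{P_{T-s}(\phi - \mu_T(\phi))}{\mu_s(P_{T-s} \one)}.
\]
Moreover, with $\lambda := \mu_\infty(\Lambda)$,
\[
\lim_{T \to \infty} \sigma_T^2 = \operatorname{Var}_{\mu_\infty}(\phi) + \int_0^\infty \e^{-2 \lambda u} D_{\mu_\infty} \big( P_u (\phi - \mu_\infty(\phi)) \big) \, \dd u.
\]
\end{theorem}

\subsection{An example}

In Theorem \ref{thm:main} the supremum over time stands outside the expectation.
With unbounded mutation rates it cannot be moved inside, even on a bounded interval.

\begin{example}[Fast mutations]
Let $E = \{1,2,\dots\} \times \{-1,1\}$, and call the two coordinates the level and the sign.
Take $V = 0$ and $\mu_0(k, \pm 1) = 2^{-k-1}$.
Each individual is redrawn from $\mu_0$ at rate $1$, and changes sign at rate $q_k$ while at level $k$.
Then $\mu_t = \mu_0$, and \ref{C2} holds with $C = \gamma = 1$.
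Start from $N = 16^k$ independent types with law $\mu_0$, and let $\phi$ be the sign, so that $\mu_t(\phi) = 0$.

Condition on all levels and redrawing times.
The signs of the individuals are then independent processes, each centred at every time.
Let $J$ be the set of individuals that start at level $k$ and are not redrawn before time $1$.
Let $\zeta$ be the first time at which all signs in $J$ equal $1$.
Choose $q_k$ so large that $\zeta \le 1$ has conditional probability at least $1/2$, whatever the size $|J| \le N$.
The signs outside $J$ are conditionally independent of $\zeta$, so
\[
\E \Big[ \sup_{t \le 1} |m_t(\phi) - \mu_t(\phi)| \Big] \ge \E \big[ \one_{\{\zeta \le 1\}} m_\zeta(\phi) \big] \ge \frac{\E |J|}{2N} = \frac{N^{-1/4}}{2\e}.
\]
The finite-horizon bound \cite[Thm.\ 1.3]{CC}, which has the supremum inside the expectation, thus requires a further hypothesis on $Q$.
We neither use nor reprove it.
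\end{example}

\subsection{Final remarks}

The proof of Theorem \ref{thm:main} uses Assumption \ref{C1} only through \eqref{eq:antisym} and the boundedness of $V$ and $\Lambda$.
The continuity of $\mu \mapsto V_\mu$ is needed only for Theorem \ref{thm:clt}, and the irreducibility of $Q$ is never used.
We have not tried to optimise the constants.

\section{Proof of the main results}\label{sec:proofs}

We begin with two standard facts about $P_t$.
For $f \in \mathcal{B}_b(E)$ and $x \in E$, conditioning on the first jump of $X$ shows that $t \mapsto P_t f(x)$ is continuously differentiable, with
\begin{equation}\label{eq:backward}
\partial_t P_t f(x) = (Q + \Lambda) P_t f(x).
\end{equation}
Next, differentiating the exponential weight along a path gives $P_t \one = \one + \int_0^t P_s \Lambda \, \dd s$.
Therefore
\begin{equation}\label{eq:mass}
\ln \nu(P_t \one) = \int_0^t \Phi_s(\nu)(\Lambda) \, \dd s, \qquad \nu \in \mathcal{M}_1(E).
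\end{equation}

\subsection{A product martingale}

Fix $t \ge 0$, $f \in \mathcal{B}_b(E)$ and a scalar $\theta$.
(It is real in this section, but Lemma \ref{lem:product} and its proof allow complex values.)
For $s \in [0,t]$, define
\[
Z_s := \exp \Big\{ \int_0^s m_u(\Lambda) \, \dd u \Big\},
\qquad
a_s := \theta Z_s P_{t-s} f,
\qquad
F_s := \prod_{x \in E} \big( 1 + a_s(x) \big)^{\eta_s(x)}.
\]
Note that $\|a_s\| \le |\theta| \, \|f\| \, \e^{\|\Lambda\| t}$.

\begin{lemma}[Product identity]\label{lem:product}
Suppose that \ref{C1} holds and that $|\theta| \, \|f\| \, \e^{\|\Lambda\| t} \le \alpha \le 1/2$.
Then
\[
\E \Big[ F_t \exp \Big\{ - \int_0^t r_s \, \dd s \Big\} \Big] = \E[F_0],
\]
where
\begin{equation}\label{eq:r}
r_s := N \sum_{x,y \in E} m_s(x) m_s(y) V_{m_s}(x,y) \frac{a_s(y) \, \big( a_s(y) - a_s(x) \big)}{(1 + a_s(x))(1 + a_s(y))}.
\end{equation}
Moreover, $|r_s| \le 8 N \|V\| \alpha^2$.
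\end{lemma}

\begin{proof}
We compute the drift of $F$, dropping the index $s$ and writing $V$ for $V_{m_s}$.
Replacing an individual of type $x$ by one of type $y$ changes $F$ by $F \cdot (a(y) - a(x))/(1 + a(x))$.
By \eqref{eq:rates}, the time derivative of $F$ and its jumps together give the drift
\[
N F \sum_{x} \frac{m(x)}{1 + a(x)} \Big[ \partial_s a(x) + Q a(x) + \sum_y m(y) V(x,y) \big( a(y) - a(x) \big) \Big].
\]
By \eqref{eq:backward} and then \eqref{eq:antisym},
\[
\partial_s a(x) + Q a(x) = \big( m(\Lambda) - \Lambda(x) \big) a(x) = \sum_y m(y) \big( V(x,y) - V(y,x) \big) a(x).
\]
The mutation rates have disappeared, and the drift equals
\[
N F \sum_{x,y} m(x) m(y) \frac{V(x,y) a(y) - V(y,x) a(x)}{1 + a(x)}.
\]
Exchanging $x$ and $y$ in the second term turns this into $F r$.
In \eqref{eq:r}, the numerator has modulus at most $2\alpha^2$ and the denominator at least $1/4$, which gives the bound on $r$.

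Now $F_s$ is a bounded function of $(s, Z_s, \eta_s)$, continuously differentiable in the first two variables.
Until $\eta$ leaves a given finite subset of $\mathcal{E}_N$ its jump rate is bounded, so Dynkin's formula applies up to that exit time.
By non-explosion, these exit times tend to infinity as the subset increases to $\mathcal{E}_N$.
Hence $F_s \exp\{ - \int_0^s r_u \, \dd u \}$ is a local martingale on $[0,t]$.
It is bounded, so it is a martingale.
\end{proof}

\begin{lemma}[Fixed horizon]\label{lem:horizon}
Suppose that \ref{C1} holds and that $\eta_0$ is deterministic.
Let $A_t := 4 \e^{2 \|\Lambda\| t} \sqrt{1 + 8 \|V\| t}$.
For all $\phi \in \mathcal{B}_1(E)$, $t \ge 0$ and $p \ge 1$,
\[
\| m_t(\phi) - \Phi_t(m_0)(\phi) \|_p \le 2 A_t \sqrt{p/N}.
\]
\end{lemma}

\begin{proof}
Take $f := \phi - \Phi_t(m_0)(\phi)$, so that $\|f\| \le 2$ and $m_0(P_t f) = 0$.
For $\alpha \in (0, 1/2]$, take $\theta := \alpha \e^{-\|\Lambda\| t}/2$.
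We use the inequalities $u - u^2 \le \ln(1+u) \le u$, valid for $|u| \le 1/2$.
The upper one gives $F_0 \le \e^{N m_0(a_0)} = 1$, so by Lemma \ref{lem:product},
\[
\E[F_t] \le \e^{8 N \|V\| t \alpha^2}.
\]
Let $0 < \epsilon \le 2$ and $\delta := \epsilon \, \e^{-2 \|\Lambda\| t}/2$.
On the event $\{ m_t(f) \ge \epsilon \}$ we have $m_t(a_t) = \theta Z_t m_t(f) \ge \alpha \delta$, and the lower inequality gives $F_t \ge \e^{N(\alpha \delta - \alpha^2)}$.
With $b := 1 + 8 \|V\| t$, Markov's inequality yields
\[
\Prob( m_t(f) \ge \epsilon ) \le \e^{-N (\alpha \delta - b \alpha^2)}.
\]
Choose $\alpha = \delta/(2b) \le 1/2$, and repeat the argument with $-\phi$.
We obtain
\[
\Prob( |m_t(f)| \ge \epsilon ) \le 2 \e^{-N \epsilon^2 / A_t^2},
\]
which is also trivially true for $\epsilon > 2$.
Finally, integrating a tail bound $\Prob(|Y| \ge \epsilon) \le 2 \e^{-\epsilon^2/\sigma^2}$ gives
\begin{equation}\label{eq:moments}
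\E[|Y|^p] \le 2 \sigma^p \, \Gamma(1 + p/2) \le \big( 2 \sigma \sqrt{p} \big)^p, \qquad p \ge 1.
\end{equation}
We conclude by taking $\sigma = A_t/\sqrt{N}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof_main}

It remains to show that the flow $\Phi_t$ damps earlier errors.
The important point in the next lemma is that $g$ does not depend on $\nu$, which will be random.

\begin{lemma}[Contraction]\label{lem:contraction}
Suppose that \ref{C2} holds, and let $K := 4 C \e^{4 C \|\Lambda\| / \gamma}$.
Given $t \ge 0$, $\mu \in \mathcal{M}_1(E)$ and $\phi \in \mathcal{B}_1(E)$, there is $g \in \mathcal{B}_1(E)$ such that
\[
| \Phi_t(\nu)(\phi) - \Phi_t(\mu)(\phi) | \le K \e^{-\gamma t} \, | \nu(g) - \mu(g) | \qquad \text{for all } \nu \in \mathcal{M}_1(E).
\]
\end{lemma}

\begin{proof}
By \ref{C2}, for all $x \in E$, $\nu \in \mathcal{M}_1(E)$ and $\psi \in \mathcal{B}_b(E)$,
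\begin{equation}\label{eq:forget}
| \Phi_s(\delta_x)(\psi) - \Phi_s(\nu)(\psi) | \le 4 C \|\psi\| \e^{-\gamma s}.
\end{equation}
Taking $\psi = \Lambda$ and using \eqref{eq:mass}, we get $P_t \one(x) \le \e^{4 C \|\Lambda\| / \gamma} \, \nu(P_t \one)$.
Now let $v := P_t( \phi - \Phi_t(\mu)(\phi) )$.
Since $v(x) = P_t \one(x) \, [ \Phi_t(\delta_x)(\phi) - \Phi_t(\mu)(\phi) ]$, a second use of \eqref{eq:forget} gives
\begin{equation}\label{eq:vbound}
\|v\| \le K \e^{-\gamma t} \, \nu(P_t \one) \qquad \text{for all } \nu \in \mathcal{M}_1(E).
\end{equation}
On the other hand, $\mu(v) = 0$, so
\[
\Phi_t(\nu)(\phi) - \Phi_t(\mu)(\phi) = \frac{\nu(v) - \mu(v)}{\nu(P_t \one)}.
\]
Take $g := v/\|v\|$, or $g := 0$ if $v = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $s, t \ge 0$ and $\phi \in \mathcal{B}_1(E)$, write
\[
m_{s+t}(\phi) - \mu_{s+t}(\phi) = \big[ m_{s+t}(\phi) - \Phi_t(m_s)(\phi) \big] + \big[ \Phi_t(m_s)(\phi) - \Phi_t(\mu_s)(\phi) \big].
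\]
Bound the first term by Lemma \ref{lem:horizon}, conditionally on $\eta_s$.
Bound the second by Lemma \ref{lem:contraction} with $\mu = \mu_s$, for which $g$ is deterministic.
This gives
\begin{equation}\label{eq:recursion}
I_p(s+t) \le 2 A_t \sqrt{p/N} + K \e^{-\gamma t} I_p(s).
\end{equation}
Fix $\tau > 0$ with $K \e^{-\gamma \tau} \le 1/2$, and let $M := \sup_{u \ge 0} I_p(u) \le 2$.
Apply \eqref{eq:recursion} with $(s,t) = (0,u)$ if $u \le \tau$, and with $(s,t) = (u - \tau, \tau)$ if $u > \tau$.
Since $A_t$ is nondecreasing in $t$,
\[
M \le 2 A_\tau \sqrt{p/N} + \max \{ K I_p(0), M/2 \}.
\]
Hence $M \le 4 A_\tau \sqrt{p/N} + K I_p(0)$, which is the theorem with $A := 4 A_\tau$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conc}]
Hoeffding's inequality gives $\Prob(|m_0(\phi) - \mu_0(\phi)| \ge \epsilon) \le 2 \e^{-N\epsilon^2/2}$ for $\phi \in \mathcal{B}_1(E)$.
By \eqref{eq:moments}, $I_p(0) \le 3 \sqrt{p/N}$, and thus $I_p(t) \le B \sqrt{p/N}$ with $B := A + 3K$.
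Let $p := N \epsilon^2/(\e B)^2$.
If $p \ge 1$, Markov's inequality bounds the probability in the statement by $\e^{-p}$.
If $p < 1$, the bound $\e^{1-p}$ is trivial.
So $c = (\e B)^{-2}$ works.
\end{proof}

\appendix
\renewcommand{\thesection}{\Alph{section}}

\section{Proof of Theorem \ref{thm:clt}}\label{app:clt}

Expanding $V_\mu$ as in \ref{C1} shows that, whenever $\mu(w) = 0$,
\begin{equation}\label{eq:D}
D_\mu(w) = 2 \sum_{x,y} \mu(x) \mu(y) V_\mu(x,y) \, w(y) \big( w(y) - w(x) \big).
\end{equation}
This applies to $\mu = \mu_s$ and $w = w_s$.
Fix $\xi \in \mathbb{R}$ and use Lemma \ref{lem:product} with
\[
t = T, \qquad f = \phi - \mu_T(\phi), \qquad \theta = \frac{\ii \xi}{\sqrt{N} \mu_0(P_T \one)}.
\]
We may take $\alpha = O(N^{-1/2})$, so the lemma applies for large $N$, and $r_s$ is bounded uniformly in $N$.
So is $F_s$, because $a_s$ is purely imaginary and hence $|F_s| \le (1 + \alpha^2)^{N/2}$.

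By Theorem \ref{thm:main} and dominated convergence,
\[
\E \| m_s - \mu_s \|_{\mathrm{TV}} = \sum_x \E \big[ (\mu_s(x) - m_s(x))^+ \big] \longrightarrow 0 \qquad \text{as } N \to \infty.
\]
Together with \eqref{eq:mass}, this gives $Z_s \to \mu_0(P_s \one)$ in probability.
Since $\mu_0(P_T \one) = \mu_0(P_s \one) \, \mu_s(P_{T-s} \one)$, it follows that $\| \sqrt{N} a_s - \ii \xi w_s \| \to 0$ in probability.
By \eqref{eq:r}, \eqref{eq:D}, the continuity of $\mu \mapsto V_\mu$ and bounded convergence,
\[
\int_0^T r_s \, \dd s \longrightarrow - \frac{\xi^2}{2} \int_0^T D_{\mu_s}(w_s) \, \dd s \qquad \text{in probability}.
\]
Next, $F_s = \exp\{ N m_s(a_s) - \frac{N}{2} m_s(a_s^2) + O(N^{-1/2}) \}$, and $\sqrt{N} m_s(w_s)$ is tight by Theorem \ref{thm:main}.
For $s \in \{0,T\}$, we deduce
\[
F_s = \exp \Big\{ \ii \xi \sqrt{N} m_s(w_s) + \frac{\xi^2}{2} \mu_s(w_s^2) + o(1) \Big\},
\]
where $o(1)$ tends to $0$ in probability.
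At $s = 0$, the hypothesis on $m_0$ gives $\E[F_0] \to 1$.
At $s = T$, we have $w_T = f$ and $\mu_T(f^2) = \operatorname{Var}_{\mu_T}(\phi)$.
Lemma \ref{lem:product} and bounded convergence therefore give
\[
\e^{\xi^2 \sigma_T^2/2} \, \E \big[ \e^{\ii \xi \sqrt{N} m_T(f)} \big] \longrightarrow 1,
\]
which proves the first assertion.

For the second, note that $\Phi_u$ is continuous in total variation, so $\Phi_u(\mu_\infty) = \lim_{t \to \infty} \mu_{t+u} = \mu_\infty$.
By \eqref{eq:mass}, $\mu_\infty(P_u \one) = \e^{\lambda u}$.
Hence, for fixed $u$, the function $w_{T-u}$ converges uniformly to $\e^{-\lambda u} P_u(\phi - \mu_\infty(\phi))$ as $T \to \infty$.
Moreover, \eqref{eq:vbound} with $\mu = \nu = \mu_{T-u}$ gives $\|w_{T-u}\| \le K \|\phi\| \e^{-\gamma u}$.
Substitute $u = T - s$ in the formula for $\sigma_T^2$ and conclude by \eqref{eq:D} and dominated convergence. \qed

\end{document}
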